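\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\tt d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oline}{\overline}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the integrability theorem\\ for reproducing kernel spaces}
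\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g=\fh\oplus\fq$ be a symmetric Banach--Lie algebra acting by vector
fields on a locally convex manifold $M$. Merigon, Neeb and \'Olafsson showed
that a compatible smooth positive definite kernel on $M$ leads to a unitary
representation of the simply connected group with Lie algebra $\fh\oplus i\fq$.
We give a short, self-contained proof of their theorem. It is based on
uniqueness for a scalar Cauchy problem which, along integral curves, is either
a transport equation or the Cauchy--Riemann equation. This one fact yields the
skew-adjointness of the generators, an invariant domain and the commutation
relations. Since no local flows are needed, the corresponding theorem for
positive definite distributions becomes a special case.
\end{abstract}

\section{Introduction}

Let $\g$ be a real Banach--Lie algebra with a continuous involutive
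automorphism $\tau$, whose eigenspaces for $1$ and $-1$ we denote by $\fh$ and
$\fq$. Throughout, $G^c$ is a connected, simply connected Banach--Lie group
whose Lie algebra is the {\it dual} $\g^c:=\fh\oplus i\fq\subseteq\g_\C$.
Suppose that $\g$ acts on a manifold $M$ through a homomorphism $\beta$ into
the Lie algebra $\cV(M)$ of smooth vector fields, and that $K$ is a positive
definite kernel on $M$ with
\begin{equation}\label{eq:comp}
\cL^1_{\beta(x)}K=-\cL^2_{\beta(\tau x)}K\quad\text{for}\quad x\in\g,
\end{equation}
where $\cL^j$ is the Lie derivative in the $j$th argument. Then $\g^c$ acts by
skew-symmetric operators in the reproducing kernel space $\cH_K$, and one would
like to know whether this action comes from a unitary representation of~$G^c$.

Questions of this type arise when one passes from euclidean to relativistic
symmetries in quantum field theory. They have been studied for semigroup
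representations (\cite{LM75,MN12}) and for virtual and local representations
(\cite{FOS83,Jo86}). Merigon, Neeb and \'Olafsson gave a general answer. If the
action of $\fh$ integrates to a group action and the vector fields in
$\beta(\fq)$ have local flows, then the representation of $G^c$ exists. This
holds for smooth kernels on locally convex manifolds
(\cite[Thm.~5.12]{MNO15}) and for distributions on finite dimensional manifolds
(\cite[Thm.~7.9]{MNO15}); see also the exposition in \cite{NO18}.
Their proof, the only one in this generality that we know of, has five parts:
\begin{itemize}
\item[(1)] a theory of maximal local flows on locally convex manifolds and of
their effect on the vector fields $\beta(x)$,
\item[(2)] Fr\"ohlich's selfadjointness theorem (\cite{Fro80}),
\item[(3)] the continuation of an identity between unbounded operators from
real to imaginary time, followed by a duality argument which produces an
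invariant domain,
\item[(4)] Merigon's integrability criterion (\cite{Mer11}), which in turn uses
the description of smooth vectors in \cite{Ne10},
\item[(5)] a second pass through (2) and (3) for distributions.
\end{itemize}

In this note we replace (1)--(3) by one elementary observation. For
$x\in\fh\cup i\fq$, a $C^1$-function $u$ on $\R\times M$ satisfying
\[ \partial_t u=\cL_{\beta(x)}u \]
is determined by $u(0,\cdot)$. Indeed, along an integral curve this is a
transport equation if $x\in\fh$ and the Cauchy--Riemann equation if
$x\in i\fq$. The point is that $u(t,\cdot)$ is {\it not} required to lie in
$\cH_K$. We may therefore apply unbounded operators to elements of $\cH_K$
without regard to domains, check the equation, and conclude afterwards that the
result lies in $\cH_K$. Only single integral curves enter this argument. These
also exist in the space of test functions, where local flows do not, and so (5)
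reduces to checking hypotheses. In place of (4) we construct the representation
directly, so that no integrability criterion is quoted.

Several ingredients are borrowed. That uniqueness for an evolution equation
implies selfadjointness is the principle behind Berezanskii's evolution
criterion (see \cite{BS81}), and the doubling in
Proposition~\ref{prop:skew} is Naimark's classical device. The curve that we
differentiate in Proposition~\ref{prop:comm} is a variant of one used in
\cite[Ch.~3]{JM84} and \cite{Mer11}, where the invariance of the domain is a
hypothesis and not a conclusion. The construction in Section~\ref{sec:int} is a
shortened form of Merigon's argument, which goes back to \cite{FSSS72}. What we
believe to be new is the use of Lemma~\ref{lem:unique} in place of (1)--(3),
together with the resulting reduction of distributions to smooth kernels.

The paper proceeds as follows. Section~\ref{sec:lie} fixes the setting.
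Section~\ref{sec:cauchy} contains the uniqueness lemma and its two consequences.
The Integrability Theorem for smooth kernels (Theorem~\ref{thm:main}) is proved
in Section~\ref{sec:int} and specialized to distributions in
Section~\ref{sec:dist} (Theorem~\ref{thm:dist}). We use only textbook
facts: Stone's Theorem, von Neumann's deficiency indices, the Banach--Steinhaus
Theorem, and the basic Lie theory recalled in Section~\ref{sec:int}.

\tableofcontents

\section{Lie derivatives on reproducing kernel spaces}\label{sec:lie}

In this section we state our hypotheses and compute the adjoints of the Lie
derivatives. Manifolds are modeled on locally convex spaces, and differentiability is
understood as in \cite{Ne06}: a continuous map is $C^1$ if its directional
derivatives exist and are jointly continuous in point and direction, and it is
$C^{k+1}$ if, in addition, its differential is $C^k$. Scalar products are linear
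in the first argument.

\begin{defn}\label{def:adm}
We call a homomorphism $\beta\colon\g\to\cV(M)$ {\it admissible} if the map
$\g\times M\to TM$, $(x,m)\mapsto\beta(x)(m)$, is smooth and, for every
$m\in M$,
\begin{itemize}
\item[(A1)] each $\beta(x)$, $x\in\fh$, has an integral curve
$\gamma\colon\R\to M$ with $\gamma(0)=m$,
\item[(A2)] each $\beta(y)$, $y\in\fq$, has an integral curve
$\gamma\colon I\to M$ with $\gamma(0)=m$, defined on some open interval
$I\ni0$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:action}
The hypothesis in \cite{MNO15} is that of a {\it smooth right action}
$(\beta,\sigma)$ of $(\g,H)$, where $H$ is a connected Lie group with Lie algebra
$\fh$. This means that $(x,m)\mapsto\beta(x)(m)$ is smooth, that $\beta|_\fh$ is
derived from a smooth action $\sigma\colon M\times H\to M$, and that each
$\beta(y)$, $y\in\fq$, generates a smooth local flow. Any such $\beta$ is
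admissible: the curves $t\mapsto\sigma(m,\exp tx)$ give (A1), and the flow lines
give (A2).
\end{rem}

Until the end of Section~\ref{sec:int}, $\beta$ is admissible and
$K\in C^\infty(M\times M,\C)$ is a positive definite kernel satisfying
\eqref{eq:comp}. The Hilbert space $\cH_K\subseteq\C^M$ contains the functions
$K_m:=K(\cdot,m)$, their span $\cH_K^0$ is dense, and $f(m)=\la f,K_m\ra$ for
$f\in\cH_K$. By Lemma~\ref{lem:smooth}, the map
\[ \kappa\colon M\to\cH_K,\qquad m\mapsto K_m, \]
is smooth, so that $\cH_K\subseteq C^\infty(M,\C)$.

We put $\cL_xf:=\dd f\circ\beta(x)$ for $x\in\g$ and
$\cL_{x+iy}:=\cL_x+i\cL_y$. Thus $z\mapsto\cL_z$ is a representation of $\g_\C$
on the full space $C^\infty(M,\C)$. We write $A_z$ for the operator in $\cH_K$
obtained by restricting $\cL_z$ to $\{f\in\cH_K\colon\cL_zf\in\cH_K\}$. The
following lemma is close to \cite[Props.~4.3, 5.6]{MNO15}, but its proof needs
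no curves.

\begin{lem}\label{lem:basic}
{\rm(a)} For each $n$, the assignment
$(z_1,\dots,z_n,m)\mapsto\cL_{z_1}\cdots\cL_{z_n}K_m$ is a smooth map
$(\g_\C)^n\times M\to\cH_K$.

{\rm(b)} For $z\in\g^c$, we have
\begin{equation}\label{eq:adj}
(\cL_zf)(m)=-\la f,\cL_zK_m\ra\quad\text{for}\quad f\in\cH_K,\ m\in M.
\end{equation}
The operator $S_z:=\cL_z|_{\cH_K^0}$ is skew-symmetric and $S_z^*=-A_z$.
\end{lem}

\begin{proof}
(a) Derivatives in different arguments of $K$ commute. For
$x_1,\dots,x_n\in\g$, repeated use of \eqref{eq:comp} therefore gives
\[ \cL_{x_1}\cdots\cL_{x_n}K_m
=(-1)^n(\cL_{\tau x_n}\cdots\cL_{\tau x_1}\kappa)(m). \]
The right hand side is a smooth $\cH_K$-valued function of
$(x_1,\dots,x_n,m)$. Now extend multilinearly.

(b) For $x\in\g$, the case $n=1$ shows that
$(\cL_xf)(m)=\la f,(\cL_x\kappa)(m)\ra=-\la f,\cL_{\tau x}K_m\ra$. This is
\eqref{eq:adj} for $z=x\in\fh$, and multiplication by $i$ gives it for
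$z\in i\fq$. By \eqref{eq:adj}, two elements $f,h\in\cH_K$ satisfy
$\la f,S_zK_m\ra=\la h,K_m\ra$ for all $m$ if and only if $h=-\cL_zf$. Hence
$-S_z^*=A_z\supseteq S_z$.
\end{proof}

\section{A scalar Cauchy problem}\label{sec:cauchy}

This section is the heart of the proof. We fix $x\in\fh\cup i\fq$ and call a
$C^1$-function $u\colon\R\times M\to\C$ a {\it solution} if
$\partial_tu=\cL_xu$. Its {\it initial value} is $u(0,\cdot)$.

\begin{lem}[Uniqueness Lemma]\label{lem:unique}
Two solutions with the same initial value are equal.
\end{lem}

\begin{proof}
By linearity, it suffices to consider a solution with $u(0,\cdot)=0$. Let
$(t,m)\in\R\times M$. If $x\in\fh$, choose $\gamma$ as in (A1). Then
$s\mapsto u(t-s,\gamma(s))$ has derivative zero, whence
$u(t,m)=u(0,\gamma(t))=0$.

If $x=iy$ with $y\in\fq$, choose $\gamma$ as in (A2). The $C^1$-function
$h(s+ir):=u(r,\gamma(s))$ on the strip $I+i\R$ satisfies
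$\partial_rh=i\partial_sh$, so it is holomorphic. It vanishes on $I$, hence
everywhere, and $u(t,m)=h(it)=0$.
\end{proof}

\begin{prop}\label{prop:skew}
The operator $A_x$ is skew-adjoint with core $\cH_K^0$. For every $f\in\cH_K$,
the function $(t,m)\mapsto(e^{tA_x}f)(m)$ is the solution with initial
value~$f$.
\end{prop}

\begin{proof}
The operator $S_x\oplus(-S_x)$ in $\cH_K\oplus\cH_K$ has equal deficiency
indices, hence a skew-adjoint extension $B$. For $f\in\cH_K$, let $f_t$ be the
first component of $e^{tB}(f,0)$ and put
\[ u(t,m):=f_t(m)=\la (f,0),e^{-tB}(K_m,0)\ra. \]
As $B(K_m,0)=(\cL_xK_m,0)$, we obtain with \eqref{eq:adj}
\[ \partial_tu(t,m)=-\la f_t,\cL_xK_m\ra=(\cL_xf_t)(m). \]
This derivative and the partial differential $\la f_t,\dd\kappa(\cdot)\ra$ are
jointly continuous. So $u$ is a solution with initial value $f$, and
$|u(t,m)|\leq\|f\|\,\|K_m\|$.

If $A_xf=\pm f$, then $e^{\pm t}f(m)$ is a solution with the same initial value.
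By Lemma~\ref{lem:unique} it equals $u$, so it is bounded in $t$, and $f=0$.
Since $S_x^*=-A_x$, both deficiency spaces of $S_x$ vanish. Therefore
$\oline{S_x}=-S_x^*=A_x$ is skew-adjoint. It follows that $B=A_x\oplus(-A_x)$
and $f_t=e^{tA_x}f$.
\end{proof}

We now have unitary operators $U(x):=e^{A_x}$ for $x\in\fh\cup i\fq$, with
$U(tx)=e^{tA_x}$. Let $\cD$ be the space of those $f\in\cH_K$ for which
$z\mapsto\cL_zf$ maps $\g^c$ continuously into $\cH_K$. By
Lemma~\ref{lem:basic}(a), it contains all vectors
$\cL_{z_1}\cdots\cL_{z_n}K_m$, $n\geq0$. In particular, it is dense.

\begin{prop}\label{prop:comm}
We have $U(x)\cD\subseteq\cD$ and
\begin{equation}\label{eq:comm}
\cL_zU(x)f=U(x)\cL_{e^{-\ad x}z}f\quad\text{for}\quad z\in\g^c,\ f\in\cD.
\end{equation}
\end{prop}

\begin{proof}
Let $w\in\g^c$, $w_t:=e^{t\ad x}w$ and $f_t:=U(tx)f$. As $f$ lies in the domain
of $A_x$, the curve $f_t$ is $C^1$ in $\cH_K$, with derivative $\cL_xf_t$. By
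Lemma~\ref{lem:basic}, the function
\[ u(t,m):=(\cL_{w_t}f_t)(m)=-\la f_t,\cL_{w_t}K_m\ra \]
is $C^1$, and
\[ \partial_tu=\cL_{w_t}\cL_xf_t+\cL_{[x,w_t]}f_t=\cL_x\cL_{w_t}f_t=\cL_xu. \]
Thus $u$ is the solution with initial value $\cL_wf\in\cH_K$, and
Proposition~\ref{prop:skew} shows that $\cL_{w_t}f_t=U(tx)\cL_wf$. For $t=1$ and
$w=e^{-\ad x}z$, this is \eqref{eq:comm}. The right hand side of
\eqref{eq:comm} lies in $\cH_K$ and is continuous in $z$, so that
$U(x)f\in\cD$.
\end{proof}

\section{Integrability for smooth kernels}\label{sec:int}

In this section we assemble the operators $U(x)$ into a representation of
$G^c$, along the lines of \cite{Mer11}.

\subsection{Logarithmic derivatives}

We recall two standard facts on Banach--Lie groups (see
\cite[Ch.~III]{Bou89}). First, the logarithmic derivative
$\delta(g)(t):=g(t)^{-1}.g'(t)\in\g^c$ of smooth curves in $G^c$ satisfies
\begin{equation}\label{eq:log}
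\delta(ab)=\Ad(b)^{-1}\delta(a)+\delta(b),\qquad
\delta(\exp x)(t)=\int_0^1e^{-s\ad x(t)}x'(t)\,ds,
\end{equation}
where $x$ is a smooth curve in $\g^c$. Second, since $G^c$ is simply connected,
the Monodromy Principle holds: a map $\pi$ from a neighborhood of $\1$ in $G^c$
to a group, with $\pi(gg')=\pi(g)\pi(g')$ for all $g,g'$ close to $\1$, agrees
near $\1$ with a homomorphism defined on $G^c$.

We shall also use the product rule for $V(t)f(t)$, where $V$ is a strongly
continuous curve of unitary operators. It is valid at $t_0$ whenever $f(t)$ and
$V(t)f(t_0)$ are differentiable there, as one sees by writing the increment as
$V(t)(f(t)-f(t_0))+(V(t)-V(t_0))f(t_0)$.

\begin{lem}\label{lem:der}
Let $\fa=\fh$ or $\fa=i\fq$. Then $U$ is strongly continuous on $\fa$, and for
every smooth curve $x(t)$ in $\fa$ and $f\in\cD$, we have
\[ \frac{d}{dt}U(x(t))f=U(x(t))\cL_{\delta(\exp x)(t)}f. \]
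\end{lem}

\begin{proof}
For $a,b\in\fa$, the curve $s\mapsto U((1-s)b)U(sa)f$ has the derivative
$U((1-s)b)\cL_{a-b}U(sa)f$, because $U(sa)f\in\cD$. With \eqref{eq:comm} we get
Duhamel's formula
\[ U(b)f-U(a)f=\int_0^1U((1-s)b)U(sa)\cL_{e^{-s\ad a}(b-a)}f\,ds. \]
The right hand side is $O(\|b-a\|)$ for fixed $a$ and $f$. As $\cD$ is dense,
strong continuity follows. Now put $a=x(t)$ and $b=x(t+r)$ and divide by $r$.
For $r\to0$, the integrand stays bounded and converges to
$U(a)\cL_{e^{-s\ad a}x'(t)}f$. The assertion follows from \eqref{eq:log}.
\end{proof}

\subsection{The representation of $G^c$}

A continuous unitary representation $\pi$ is {\it smooth} if the vectors with
smooth orbit map are dense. We write $\oline{\dd\pi}(x)$ for the skew-adjoint
generator of $t\mapsto\pi(\exp tx)$. By Remark~\ref{rem:action}, the following
theorem contains \cite[Thm.~5.12]{MNO15}.

\begin{thm}[Integrability Theorem]\label{thm:main}
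Let $\g=\fh\oplus\fq$ be a symmetric Banach--Lie algebra, $M$ a locally convex
manifold, $\beta\colon\g\to\cV(M)$ an admissible homomorphism and $K$ a smooth
positive definite kernel on $M$ satisfying \eqref{eq:comp}. Then $G^c$ has
exactly one smooth unitary representation $\pi^c$ on $\cH_K$ with
\begin{itemize}
\item[\rm(i)] $\oline{\dd\pi^c}(x)=A_x$ for $x\in\fh$,
\item[\rm(ii)] $\oline{\dd\pi^c}(iy)=iA_y$ for $y\in\fq$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1.} By the Inverse Function Theorem, $(x,y)\mapsto\exp x\exp y$ maps
an open $0$-neighborhood in $\fh\times i\fq$ diffeomorphically onto an open
$\1$-neighborhood $W\subseteq G^c$. Using these coordinates, we define on $W$
the strongly continuous map
\[ \pi(\exp x\exp y):=U(x)U(y). \]
Let $g(t)=\exp x(t)\exp y(t)$ be a smooth curve in $W$ and $f\in\cD$. Then
Lemma~\ref{lem:der}, Proposition~\ref{prop:comm} and \eqref{eq:log} yield
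\begin{equation}\label{eq:der}
\frac{d}{dt}\pi(g)f
=U(x)\cL_{\delta(\exp x)}U(y)f+U(x)U(y)\cL_{\delta(\exp y)}f
=\pi(g)\cL_{\delta(g)}f.
\end{equation}

{\bf Step 2.} Let $x\in\fh\cup i\fq$ and suppose that $g\exp tx\in W$ for
$0\leq t\leq1$. For $f\in\cD$, the curve $t\mapsto\pi(g\exp tx)U(-tx)f$ has
derivative zero by \eqref{eq:der}. Hence $\pi(g\exp x)=\pi(g)U(x)$. For $g$ and
$g'=\exp x\exp y$ close to $\1$, we may apply this twice and find
\[ \pi(gg')=\pi(g)U(x)U(y)=\pi(g)\pi(g'). \]
By the Monodromy Principle, $\pi$ agrees near $\1$ with a unitary
representation $\pi^c$ of $G^c$. It is strongly continuous because $\pi$ is. For
$x\in\fh\cup i\fq$, we have $\pi^c(\exp tx)=e^{tA_x}$ for small $t$, hence for
all $t$. This proves (i) and (ii). These conditions determine $\pi^c$, since
$\exp(\fh)\cup\exp(i\fq)$ generates~$G^c$.

{\bf Step 3.} By left translation, \eqref{eq:der} holds for $\pi^c$ and all
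smooth curves in $G^c$. For $m\in M$ and $n\geq0$, consider the continuous maps
\[ F_n\colon G^c\times(\g^c)^n\to\cH_K,\qquad
F_n(g,z_1,\dots,z_n):=\pi^c(g)\cL_{z_1}\cdots\cL_{z_n}K_m. \]
They are linear in each $z_j$. By \eqref{eq:der}, the derivative of $F_n$ with
respect to $g$ in the direction $g.z$ is $F_{n+1}(g,z,z_1,\dots,z_n)$. So if all
$F_n$ are $C^k$, then all are $C^{k+1}$. In particular, the orbit map $F_0$ of
$K_m$ is smooth, and the dense subspace $\cH_K^0$ consists of smooth vectors.
\end{proof}

\section{Distribution kernels as a special case}\label{sec:dist}

In this section $M$ is finite dimensional and $V:=C_c^\infty(M,\C)$ carries its
usual inductive limit topology. We show that the theorem for distributions is
Theorem~\ref{thm:main}, applied to the manifold~$V$.

As in \cite{MNO15}, distributions are continuous antilinear functionals, and
$(\cL_XD)(\phi):=-D(\cL_X\phi)$ for a vector field $X$. A distribution
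$K\in C^{-\infty}(M\times M)$ is {\it positive definite} if
\[ \widetilde K(\psi,\phi):=K(\oline\phi\otimes\psi) \]
is a positive semidefinite hermitian form on $V$. The associated Hilbert space
$\cH_K\subseteq C^{-\infty}(M)$ is the completion of the space of distributions
$K_\phi:=\widetilde K(\cdot,\phi)$ with respect to
$\la K_\phi,K_\psi\ra=\widetilde K(\psi,\phi)$. In other words, it is the
reproducing kernel space $\cH_{\widetilde K}\subseteq\C^V$. For $x\in\g$, we again
write $A_x$ for $\cL_x=\cL_{\beta(x)}$ on its maximal domain in $\cH_K$. The next
theorem contains \cite[Thm.~7.9]{MNO15}.

\begin{thm}\label{thm:dist}
Let $\g=\fh\oplus\fq$ be a symmetric Banach--Lie algebra,
$\beta\colon\g\to\cV(M)$ an admissible homomorphism and
$K\in C^{-\infty}(M\times M)$ a positive definite distribution satisfying
\eqref{eq:comp}. Then $G^c$ has exactly one smooth unitary representation
$\pi^c$ on $\cH_K$ with $\oline{\dd\pi^c}(x)=A_x$ for $x\in\fh$ and
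$\oline{\dd\pi^c}(iy)=iA_y$ for $y\in\fq$.
\end{thm}

\begin{proof}
The linear vector fields $\widetilde\beta(x)(\phi):=-\cL_x\phi$ define a
homomorphism $\widetilde\beta\colon\g\to\cV(V)$, because the bracket of linear
vector fields is the negative of the commutator. If a distribution $D$ is viewed
as a function on $V$, then $\cL_{\widetilde\beta(x)}D=\cL_xD$. It therefore
suffices to check the hypotheses of Theorem~\ref{thm:main} for
$(V,\widetilde\beta,\widetilde K)$.

{\it The kernel.} The seminorm $\phi\mapsto K(\oline\phi\otimes\phi)^{1/2}$ is
continuous on each space of test functions supported in a fixed compact set,
hence on $V$. By the Cauchy--Schwarz inequality, the real bilinear map
$\widetilde K$ is continuous, hence smooth. Condition \eqref{eq:comp} for $K$
says that
$\widetilde K(\psi,\cL_x\phi)=-\widetilde K(\cL_{\tau x}\psi,\phi)$ for all
$x\in\g$. After replacing $x$ by $\tau x$, this is \eqref{eq:comp} for
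$\widetilde K$ and $\widetilde\beta$.

{\it Smoothness of the action.} The bilinear map $\g\times V\to V$,
$(x,\phi)\mapsto\cL_x\phi$, is continuous in $\phi$. It is continuous in $x$
because $(\cL_x\phi)(m)$ is smooth in $(x,m)$ and vanishes for
$m\notin\supp\phi$. As $V$ is barrelled, the operators $\cL_x$, $\|x\|\leq1$, are
equicontinuous by the Banach--Steinhaus Theorem. So the map is jointly
continuous, hence smooth.

{\it Integral curves.} Let $x\in\fh\cup\fq$ and $\phi\in V$, and let $\Phi$ be
the maximal flow of $\beta(x)$ on the finite dimensional manifold $M$. Choose an
open interval $I\ni0$ such that $\Phi$ is defined on $I\times\supp\phi$. For
$x\in\fh$ we can take $I=\R$ by (A1). The functions
$\phi_t:=\phi\circ\Phi_{-t}$, $t\in I$, extended by zero, are smooth in $(t,m)$.
Their supports $\Phi_t(\supp\phi)$ stay in a compact set for $t$ in a compact
subinterval. Thus $t\mapsto\phi_t$ is a smooth curve in $V$ with $\phi_0=\phi$
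and $\frac{d}{dt}\phi_t=-\cL_x\phi_t$. This proves (A1) and (A2) for
$\widetilde\beta$.
\end{proof}

\begin{rem}
The passage from $M$ to $V$ is considered in \cite[Rem.~7.10]{MNO15}. It is
set aside there because $\widetilde\beta(y)$ has no local flow unless $\beta(y)$
is complete. Condition (A2) avoids this obstacle, since the interval $I$ may
depend on $\phi$ in an arbitrary way.
\end{rem}

\appendix

\section{Smooth kernels}

The following general fact is due to Neeb (\cite[Thm.~7.1]{Ne10}). We include a
proof for completeness.

\begin{lem}\label{lem:smooth}
A map $\kappa$ from a locally convex manifold $M$ to a Hilbert space is smooth
if $k(m,n):=\la\kappa(m),\kappa(n)\ra$ is smooth.
\end{lem}

\begin{proof}
We may assume that $M$ is open in a locally convex space $E$. Expanding
$\|\kappa(m)-\kappa(n)\|^2$ shows that $\kappa$ is continuous. For $v\in E$, the
difference quotients $\Delta_t:=t^{-1}(\kappa(m+tv)-\kappa(m))$ satisfy
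\[ \la\Delta_s,\Delta_t\ra
=\int_0^1\!\!\int_0^1(\partial^1_v\partial^2_vk)(m+asv,m+btv)\,da\,db. \]
This has a limit for $s,t\to0$, so that $\|\Delta_s-\Delta_t\|\to0$ and
$\dd\kappa(m,v)=\lim_{t\to0}\Delta_t$ exists. The function
$\la\dd\kappa(m,v),\dd\kappa(n,w)\ra=(\partial^1_v\partial^2_wk)(m,n)$ is smooth
on $(M\times E)^2$. Hence $\dd\kappa$ again satisfies the hypothesis of the
lemma, and induction shows that $\kappa$ is $C^j$ for every~$j$.
\end{proof}

\end{document}
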